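\documentclass[10pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{shuffle}
\usepackage[margin=30mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\pow}{pow}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bet}{\boldsymbol{\eta}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tZ}{\widetilde{\mathcal{Z}}}
\newcommand{\oZ}{\overline{\mathcal{Z}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\RS}{\mathcal{RS}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
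\newcommand{\cA}{\mathcal{A}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\PKZ}{\Phi_{\mathrm{KZ}}}
\newcommand{\QKZ}{\Psi_{\mathrm{KZ}}}

\title[The span of CSMZVs for an arbitrary class]{The span of cyclotomic symmetric multiple zeta values for an arbitrary class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the space spanned by the cyclotomic symmetric multiple zeta values of level $N$, and by their refined versions, for every class $\alpha\in\Z/N\Z$. They span all cyclotomic multiple zeta values modulo $\pi i$ in every weight if and only if each prime factor of $N$ divides the order of $\alpha$. This answers a problem of Tasaka, which Yasuda and Anzawa had solved for invertible classes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We fix an integer $N\ge1$ and a class $\alpha\in\Z/N\Z$, not necessarily invertible. We write $\Gamma_N$ for the group of complex $N$-th roots of unity and put $K_N:=\Q(\Gamma_N)$. Linear spans are taken over $K_N$.

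An index is a pair $(\bk,\bxi)\in\Z_{>0}^r\times\Gamma_N^r$, and its weight is $k_1+\dots+k_r$. It is admissible if $r=0$ or $(k_r,\xi_r)\ne(1,1)$. In that case it has a \textbf{cyclotomic multiple zeta value} (CMZV)
\[
\zeta\binom{\bxi}{\bk}:=\sum_{0<m_1<\dots<m_r}\frac{\xi_1^{m_1}\cdots\xi_r^{m_r}}{m_1^{k_1}\cdots m_r^{k_r}} .
\]
Let $\tZ^N_w$ be the span of the numbers $(\pi i)^s\zeta\binom{\bxi}{\bk}$ with $s\ge0$ and $s+k_1+\dots+k_r=w$, and put
\[
\oZ^N_w:=\tZ^N_w/\pi i\,\tZ^N_{w-1}.
\]

The \textbf{cyclotomic symmetric multiple zeta value} (CSMZV) of an index of weight $w$ is the class in $\oZ^N_w$ of
\begin{equation}\label{eq:CSMZV}
\zeta^{\shuffle}_{\cS(N,\alpha)}\binom{\bxi}{\bk}:=\sum_{j=0}^r(\xi_{j+1}\cdots\xi_r)^{\alpha}(-1)^{k_{j+1}+\dots+k_r}\,
\zeta^{\shuffle}\binom{\xi_1,\dots,\xi_j}{k_1,\dots,k_j}\,
\zeta^{\shuffle}\binom{\xi_r^{-1},\dots,\xi_{j+1}^{-1}}{k_r,\dots,k_{j+1}},
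\end{equation}
where $\zeta^{\shuffle}$ is the shuffle regularization. These values are due to Jarossay \cite{Jarossay}, Singer and Zhao \cite{SZ}, and Tasaka \cite{Tasaka}. Tasaka works with a lift to $\tZ^N_w$, the refined CSMZV (RCSMZV), which we recall in Section \ref{sec:CSMZV}. We denote by
\[
\cZ_w^{\cS(N,\alpha)}\subset\oZ^N_w,\qquad \cZ_w^{\RS(N,\alpha)}\subset\tZ^N_w
\]
the spans of the CSMZVs and of the RCSMZVs of weight $w$.

For invertible $\alpha$, the cyclotomic Kaneko--Zagier conjecture \cite[Conjecture 6.1]{Tasaka} compares CSMZVs with finite multiple zeta values of level $N$. This raises the question of which CMZVs can be reached by CSMZVs, and Tasaka asked for an arbitrary class whether all of them can \cite[(6.1)]{Tasaka}. The known answer is the following.

\begin{thm}[Yasuda \cite{Yasuda} for $N=1$; Anzawa {\cite[Theorems 4.1 and 5.1]{Anzawa}}]\label{thm:known}
If $\alpha\in(\Z/N\Z)^\times$, then $\cZ_w^{\cS(N,\alpha)}=\oZ_w^N$ and $\cZ_w^{\RS(N,\alpha)}=\tZ_w^N$ for all $w$.
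\end{thm}

For $N=1$, explicit expressions have since been studied by Kina \cite{Kina}. As for the other classes, Anzawa noted that the weight one statement fails for $\alpha=0$, and expected spanning to fail for every non-invertible $\alpha$ \cite[Section 1]{Anzawa}.

We solve the problem for all classes. The answer depends only on
\[
D=D(N,\alpha):=\text{the largest divisor of $N$ prime to the order $N/\gcd(N,\alpha)$ of $\alpha$}.
\]
Equivalently, $D$ is the product of those prime powers $q^a\,\|\,N$ which divide $\alpha$.

\begin{thm}\label{thm:criterion}
The following conditions are equivalent.
\begin{enumerate}
\item $D=1$, that is, every prime factor of $N$ divides the order of $\alpha$.
\item $\cZ_w^{\cS(N,\alpha)}=\oZ_w^N$ for all $w$.
\item $\cZ_1^{\cS(N,\alpha)}=\oZ_1^N$.
\item $\cZ_w^{\RS(N,\alpha)}=\tZ_w^N$ for all $w$.
\end{enumerate}
\end{thm}

For example, if $N>1$ is a prime power, then spanning holds for every $\alpha\neq0$. A non-invertible class with the spanning property exists exactly when $N$ is not squarefree; the first one is $(N,\alpha)=(4,2)$.

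Our main theorem also identifies the span when $D>1$. In Definition \ref{df:reduced} we attach to each index a \textbf{$D$-reduced CMZV}. It is zero if $\bk=(1,\dots,1)$ and $\bxi\in\Gamma_D^r$. Otherwise it is the CMZV of that index, corrected by explicit products of CMZVs of lower weight. For $D=1$ there is no correction. Put $\omega_0:=dt/t$ and $\omega_\xi:=\xi\,dt/(1-\xi t)$ for $\xi\in\Gamma_N$.

\begin{thm}\label{thm:main}
Let $N\ge1$, $\alpha\in\Z/N\Z$ and $w\ge1$ be arbitrary.
\begin{enumerate}
\item $\cZ_w^{\cS(N,\alpha)}$ is the span of the classes of the $D$-reduced CMZVs of weight $w$.
\item $\cZ_w^{\cS(N,0)}$ is also the span of the classes of the regularized iterated integrals
\[
\int_0^\infty\omega_{a_1}\cdots\omega_{a_w}\qquad(a_1,\dots,a_w\in\{0\}\cup\Gamma_N).
\]
\item $\cZ_w^{\RS(N,\alpha)}$ contains $\pi i\,\tZ^N_{w-1}$. Hence it is the full preimage of $\cZ_w^{\cS(N,\alpha)}$ in $\tZ_w^N$.
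\end{enumerate}
\end{thm}

By (3), whatever the class, every CMZV is $(\pi i)^{-1}$ times a linear combination of RCSMZVs. Theorems \ref{thm:criterion} and \ref{thm:main} concern complex numbers and are unconditional. For $D>1$ we prove that spanning fails in weight one for the complex numbers, and in every positive weight for their motivic versions (Section \ref{sec:motivic}).

The proof does not use Theorem \ref{thm:known}, but it develops two ideas from its proofs. One is Anzawa's observation that the leading term of a CSMZV is $1-(\xi_1\cdots\xi_r)^\alpha$ times a CMZV; we combine it with the distribution relations. The other is Yasuda's method of going up one step in depth and reducing to a statement on symmetric polynomials; we need it for $\alpha=0$, where the leading term always vanishes. A Hopf algebra argument then turns statements modulo products into exact equalities of spaces.

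\section{Cyclotomic multiple zeta values}\label{sec:CMZV}

Let $X:=\{x_0\}\cup\{x_\xi\}_{\xi\in\Gamma_N}$, and let $\shuffle$ be the shuffle product on $K_N\langle X\rangle$. The weight $|u|$ of a word $u$ is its length, and its depth is the number of its letters different from $x_0$. To an index we attach the word
\[
u(\bk,\bxi):=x_{\xi_1\cdots\xi_r}x_0^{k_1-1}x_{\xi_2\cdots\xi_r}x_0^{k_2-1}\cdots x_{\xi_r}x_0^{k_r-1}.
\]

Let $R$ be a commutative $K_N$-algebra. We write $\langle F,u\rangle$ for the coefficient of $u$ in $F\in R\langle\langle X\rangle\rangle$. The series $F$ is group-like if $\langle F,1\rangle=1$ and $\langle F,u\shuffle v\rangle=\langle F,u\rangle\langle F,v\rangle$ for all $u,v$. In that case $\langle F^{-1},u\rangle=(-1)^{|u|}\langle F,\overleftarrow{u}\rangle$, where $\overleftarrow{u}$ is the reversed word. If moreover $\langle F,x_0\rangle=\langle F,x_1\rangle=0$, then by shuffle regularization every coefficient of $F$ is a rational linear combination of its coefficients at words of admissible indices of the same weight.

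Put $\Omega:=x_0\omega_0+\sum_\xi x_\xi\omega_\xi$. Its residues at $0$, $\xi^{-1}$ and $\infty$ are $x_0$, $-x_\xi$ and
\[
x_\infty:=\sum_{\xi\in\Gamma_N}x_\xi-x_0 .
\]
For a path $\gamma$ between tangential base points, let $I(\gamma)$ be the group-like series of regularized iterated integrals of $\Omega$, the leftmost letter being integrated first. Thus $I(\gamma\gamma')=I(\gamma)I(\gamma')$. Let $\PKZ$ be the series of the segment from $0$ to $1$, with unit tangent vectors. Then
\[
\langle\PKZ,x_0\rangle=\langle\PKZ,x_1\rangle=0,\qquad \langle\PKZ,u(\bk,\bxi)\rangle=\zeta^{\shuffle}\binom{\bxi}{\bk}
\]
(see \cite{AK,Racinet}). Let $\QKZ$ be the series of the path from $0$ to $\infty$ along the positive real axis which passes above $1$. Its coefficients are the integrals in Theorem \ref{thm:main}(2). The change of variable $t\mapsto1/t$ gives
\begin{equation}\label{eq:Psi}
\QKZ=\PKZ\,e^{\pi ix_1}\,\iota(\PKZ)^{-1},
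\end{equation}
where $\iota$ is the substitution $x_0\mapsto x_\infty$, $x_\xi\mapsto x_{\xi^{-1}}$. In particular $\langle\QKZ,x_0\rangle=0$.

By the shuffle product, $\oZ^N:=\bigoplus_{w\ge0}\oZ_w^N$ is a graded $K_N$-algebra. Call a complex series $F$ \emph{balanced} if $\langle F,u\rangle\in\tZ^N_{|u|}$ for all $u$. Such a series has a reduction $\overline F\in\oZ^N\langle\langle X\rangle\rangle$; the bar will never mean complex conjugation. The series $\PKZ$ and $\QKZ$ are balanced.

For $\eta\in\Gamma_N$ let $\tau_\eta$ be the substitution $x_0\mapsto x_0$, $x_\xi\mapsto x_{\eta\xi}$. For group-like $\Phi$ and $\Phi'$, define a continuous algebra automorphism $\kappa_\Phi$ and the Ihara product by
\[
\kappa_\Phi(x_0):=x_0,\qquad \kappa_\Phi(x_\eta):=\tau_\eta(\Phi)\,x_\eta\,\tau_\eta(\Phi)^{-1},\qquad
\Phi\circledast\Phi':=\kappa_\Phi(\Phi')\,\Phi .
\]
Since $\kappa_\Phi$ commutes with the $\tau_\eta$, we have $\kappa_{\Phi\circledast\Phi'}=\kappa_\Phi\circ\kappa_{\Phi'}$, and the group-like series form a group under $\circledast$ (cf.\ \cite{Racinet}).

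We use three more substitutions, for a prime $p\mid N$ and a divisor $D\mid N$:
\[
\begin{array}{lll}
\res_p: & x_0\mapsto x_0, & x_\xi\mapsto x_\xi\ \ (\xi\in\Gamma_{N/p}),\qquad x_\xi\mapsto0\ \ (\xi\notin\Gamma_{N/p}),\\[2pt]
\pow_p: & x_0\mapsto p\,x_0, & x_\xi\mapsto x_{\xi^p},\\[2pt]
\pr_D: & x_0\mapsto 0, & x_\xi\mapsto x_\xi\ \ (\xi\in\Gamma_{D}),\qquad x_\xi\mapsto0\ \ (\xi\notin\Gamma_{D}).
\end{array}
\]
The first two take values in series of level $N/p$. If $\sigma$ is any of the three, one checks on the letters that $\sigma\circ\kappa_\Phi=\kappa_{\sigma(\Phi)}\circ\sigma$. Hence
\begin{equation}\label{eq:hom}
\sigma(\Phi\circledast\Phi')=\sigma(\Phi)\circledast\sigma(\Phi').
\end{equation}

\begin{df}\label{df:reduced}
For a group-like series $\Phi$ put
\[
\Phi^{[D]}:=\Phi\circledast\pr_D(\Phi)^{\circledast-1},
\]
the inverse being taken for $\circledast$. The \textbf{$D$-reduced CMZV} of an admissible index is
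\[
\zeta^{[D]}\binom{\bxi}{\bk}:=\big\langle\PKZ^{[D]},u(\bk,\bxi)\big\rangle .
\]
A non-empty index is \textbf{$D$-logarithmic} if $\bk=(1,\dots,1)$ and $\bxi\in\Gamma_D^r$.
\end{df}

The identity $\Phi=\kappa_{\Phi^{[D]}}(\pr_D\Phi)\,\Phi^{[D]}$ computes these numbers recursively in the weight. By \eqref{eq:hom} we have $\pr_D(\Phi^{[D]})=1$, so $\zeta^{[D]}$ vanishes at $D$-logarithmic indices. At all other indices the recursion gives
\begin{equation}\label{eq:modprod}
\zeta^{[D]}\binom{\bxi}{\bk}\equiv\zeta\binom{\bxi}{\bk}\quad\text{modulo products of CMZVs of lower weight.}
\end{equation}
For instance, if $N=D=2$, then $\zeta^{[2]}\binom{1,-1}{1,3}=\zeta\binom{1,-1}{1,3}-\frac74\zeta(3)\log2$. Since $\pr_1(\PKZ)=1$, we have $\zeta^{[1]}=\zeta$.

We need two well-known relations. The first is the special action equation (cf.\ \cite{Drinfeld,Enriquez}), and the second is the distribution relation (cf.\ \cite{Racinet}).

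\begin{lem}\label{lem:relations}
\begin{enumerate}
\item $\kappa_{\overline\Phi_{\mathrm{KZ}}}(x_\infty)=\overline\Psi_{\mathrm{KZ}}\,x_\infty\,\overline\Psi_{\mathrm{KZ}}^{\,-1}$ in $\oZ^N\langle\langle X\rangle\rangle$.
\item $\pow_p(\PKZ)=\res_p(\PKZ)\,e^{-x_1\log p}$ for every prime $p\mid N$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Join the base point at $0$ to each $\eta^{-1}=e^{i\theta}$, $0\le\theta<2\pi$, by a small arc followed by a radius, and to $\infty$ by the path defining $\QKZ$. These paths can be drawn disjoint. So the corresponding positive loops around all the punctures have product $1$ in a suitable order. The loop around a puncture $a$ has series $C_ae^{2\pi i\rho_a}C_a^{-1}$, where $\rho_a$ is the residue of $\Omega$ at $a$ and
\[
C_0=1,\qquad C_{\eta^{-1}}=e^{i\theta x_0}\tau_\eta(\PKZ),\qquad C_\infty=\QKZ .
\]
All the $C_a$ are balanced, and $e^{i\theta x_0}$ has reduction $1$. Expand the exponentials in the product and take the part of weight $w+1$. The terms containing two or more residues have coefficients in $(2\pi i)^2\tZ^N_{w-1}$. Dividing by $2\pi i$, we see that the weight $w+1$ part of $\sum_aC_a\rho_aC_a^{-1}$ has coefficients in $\pi i\,\tZ^N_{w-1}$. This is the assertion.

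(2) The form $\res_p(\Omega)$ is the form $\Omega$ of level $N/p$, and $\pow_p(\Omega)$ is its pull-back by $t\mapsto t^p$. This map rescales the tangent vector at $1$, so $\pow_p(\PKZ)=\res_p(\PKZ)e^{cx_1}$ for a constant $c$. The coefficient of $x_1$ gives $c=-\sum_{\xi^p=1,\,\xi\ne1}\log(1-\xi)=-\log p$.
\end{proof}

\section{Cyclotomic symmetric multiple zeta values}\label{sec:CSMZV}

In this section we write the symmetric values as coefficients of generating series. Let $\zeta^*(\,\cdot\,;T)$ denote the harmonic regularization, normalized by $\zeta^*\big(\binom11;T\big)=T$.

\begin{df}[{\cite[Definition 3.1]{Tasaka}}]
The \textbf{RCSMZV} $\zeta_{\RS(N,\alpha)}\binom{\bxi}{\bk}$ is the sum \eqref{eq:CSMZV} with the first factor $\zeta^{\shuffle}$ replaced by $\zeta^*(\,\cdot\,;-\pi i/2)$ and the second by $\zeta^*(\,\cdot\,;\pi i/2)$.
\end{df}

Tasaka writes indices in the opposite order. The RCSMZVs satisfy the harmonic product formula \cite[Proposition 5.2]{Tasaka}, and so
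\begin{equation}\label{eq:harmonic}
\cZ_v^{\RS(N,\alpha)}\cdot\cZ_w^{\RS(N,\alpha)}\subset\cZ_{v+w}^{\RS(N,\alpha)}.
\end{equation}

Call a non-empty word \emph{closed} if it neither begins nor ends with $x_0$. To a closed word
\begin{equation}\label{eq:closed}
u=x_{\eta_1}x_0^{k_1-1}\cdots x_{\eta_r}x_0^{k_r-1}x_{\eta_{r+1}}
\end{equation}
we attach the index $(\bk,\bxi)$ with $\xi_j=\eta_j\eta_{j+1}^{-1}$. It has weight $|u|-1$, and every index arises in this way. Put
\[
y_\alpha:=\sum_{\eta\in\Gamma_N}\eta^\alpha x_\eta,\qquad L_\eta:=\kappa_{\PKZ}\big(e^{-2\pi ix_\eta}\big).
\]
Formulas of the following kind appear in \cite{Jarossay,Hirose,Tasaka}. We include a proof to fix conventions.

\begin{lem}\label{lem:series}
For $u$ as in \eqref{eq:closed} we have
\begin{align}
\langle\kappa_{\PKZ}(y_\alpha),u\rangle&=\eta_{r+1}^\alpha\,\zeta^{\shuffle}_{\cS(N,\alpha)}\binom{\bxi}{\bk},\label{eq:Sseries}\\
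\sum_{\eta\in\Gamma_N}\eta^\alpha\langle L_\eta,u\rangle&=-2\pi i\,\eta_{r+1}^\alpha\,\zeta_{\RS(N,\alpha)}\binom{\bxi}{\bk}.\label{eq:RSseries}
\end{align}
An RCSMZV of weight $w$ lies in $\tZ_w^N$, and its class in $\oZ_w^N$ is the CSMZV of the same index.
\end{lem}

\begin{proof}
The left side of \eqref{eq:Sseries} is the sum, over all ways of writing $u=u'x_\eta u''$, of
\[
\eta^\alpha(-1)^{|u''|}\,\langle\PKZ,\tau_\eta^{-1}u'\rangle\,\langle\PKZ,\tau_\eta^{-1}\overleftarrow{u''}\rangle .
\]
Taking $x_\eta$ to be the letter $x_{\eta_{j+1}}$ gives $\eta_{r+1}^\alpha$ times the $j$-th term of \eqref{eq:CSMZV}.

For an admissible index $\mathbf a$, let $G_{\mathbf a}(z):=\sum_{n\ge0}\zeta^{\shuffle}(\mathbf a,\{1\}^n)z^n$, where $\{1\}^n$ stands for $n$ further entries $\binom11$. Define $G^*_{\mathbf a}(z;T)$ in the same way from $\zeta^*(\,\cdot\,;T)$. The regularization theorem \cite{AK,Racinet} says that
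\[
G^*_{\mathbf a}(z;T)=e^{Tz}A(z)^{-1}G_{\mathbf a}(z),\qquad A(z):=\exp\sum_{n\ge2}\frac{(-1)^n\zeta(n)}{n}z^n .
\]
Since $A(z)A(-z)=\pi z/\sin\pi z$, we obtain, for admissible $\mathbf a$ and $\mathbf b$,
\begin{equation}\label{eq:run}
G_{\mathbf a}(z)\,\frac{e^{-2\pi iz}-1}{z}\,G_{\mathbf b}(-z)=-2\pi i\;G^*_{\mathbf a}\Big(z;-\frac{\pi i}2\Big)\,G^*_{\mathbf b}\Big(-z;\frac{\pi i}2\Big).
\end{equation}
Group the terms on both sides of \eqref{eq:RSseries} according to the maximal runs $u=u'x_\eta^{m+1}u''$ of a letter $x_\eta\ne x_0$. The words $\tau_\eta^{-1}u'$ and $\tau_\eta^{-1}\overleftarrow{u''}$ belong to admissible indices $\mathbf a$ and $\mathbf b$. The run contributes to each side of \eqref{eq:RSseries} the number $\eta^\alpha(-1)^{|u''|}$ times the coefficient of $z^m$ on the same side of \eqref{eq:run}. This proves \eqref{eq:RSseries}.

The last assertion follows by expanding the exponential in $L_\eta$, because the coefficient of a word of weight $w+1$ in $\kappa_{\PKZ}(x_\eta^c)$ lies in $\tZ^N_{w+1-c}$.
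\end{proof}

Together with \eqref{eq:harmonic}, the lemma shows that
\begin{equation}\label{eq:subalg}
\cZ^{\cS(N,\alpha)}:=\bigoplus_{w\ge0}\cZ_w^{\cS(N,\alpha)}\quad\text{is a subalgebra of }\oZ^N .
\end{equation}

\section{A proof of Theorem \ref{thm:main}(1) and (2)}\label{sec:proof}

We prove these statements in the coordinate ring of a group scheme which encodes Lemma \ref{lem:relations}. For a commutative $K_N$-algebra $R$, let $\mathsf G(R)$ be the set of pairs $(\Phi,\Psi)$ of group-like series over $R$ such that
\begin{itemize}
\item[(G1)] $\langle\Phi,x_0\rangle=\langle\Phi,x_1\rangle=\langle\Psi,x_0\rangle=0$,
\item[(G2)] $\kappa_\Phi(x_\infty)=\Psi x_\infty\Psi^{-1}$,
\item[(G3)] $\kappa_{\res_p\Phi}=\kappa_{\pow_p\Phi}$ for every prime $p\mid N$.
\end{itemize}
The pairs of group-like series form a group under the semidirect product law
\begin{equation}\label{eq:law}
(\Phi',\Psi')\cdot(\Phi,\Psi):=\big(\Phi'\circledast\Phi,\ \kappa_{\Phi'}(\Psi)\,\Psi'\big),
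\end{equation}
and each of the three conditions defines a subgroup. For (G1), the weight one parts add under \eqref{eq:law}. Condition (G2) defines the stabilizer of $x_\infty$ for the action $a\mapsto\Psi^{-1}\kappa_\Phi(a)\Psi$. By \eqref{eq:hom}, condition (G3) says that two group homomorphisms agree.

Thus $\mathsf G$ is an affine group scheme over $K_N$. Give the coordinates $\langle\Phi,u\rangle$ and $\langle\Psi,u\rangle$ the degree $|u|$. All the equations are homogeneous, so $\cO(\mathsf G)$ is a connected graded Hopf algebra, of finite dimension in each degree. By Lemma \ref{lem:relations}, the pair $(\overline\Phi_{\mathrm{KZ}},\overline\Psi_{\mathrm{KZ}})$ lies in $\mathsf G(\oZ^N)$. It defines a homomorphism of graded algebras
\[
\mathrm{ev}:\cO(\mathsf G)\longrightarrow\oZ^N .
\]

For a Lie polynomial $\psi$, let $\partial_\psi$ be the derivation with $\partial_\psi(x_0)=0$ and $\partial_\psi(x_\eta)=[\tau_\eta\psi,x_\eta]$. Linearizing the equations, we see that the Lie algebra of $\mathsf G$ is $\fg=\bigoplus_{w\ge1}\fg_w$, where $\fg_w$ consists of the pairs $(\psi,\chi)$ of Lie polynomials of weight $w$ such that
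\begin{itemize}
\item[(g1)] $\langle\psi,x_0\rangle=\langle\psi,x_1\rangle=\langle\chi,x_0\rangle=0$,
\item[(g2)] $\partial_\psi(y_0)=[x_0,\chi]+[\chi,y_0]$,
\item[(g3)] $\res_p\psi-\pow_p\psi\in K_Nx_1$ for every prime $p\mid N$.
\end{itemize}
Here we used that $x_\infty=y_0-x_0$, and that a Lie polynomial commuting with $x_1$ is a multiple of $x_1$.

The next proposition is the heart of the proof.

\begin{prop}\label{prop:key}
Let $(\psi,\chi)\in\fg_w$ and $D=D(N,\alpha)$. The following are equivalent:
\begin{itemize}
\item[(a)] $\langle\partial_\psi(y_\alpha),u\rangle=0$ for every closed word $u$;
\item[(b)] $\pr_D\psi=\psi$.
\end{itemize}
If $\alpha=0$, they are also equivalent to
\begin{itemize}
\item[(c)] $\chi=0$.
\end{itemize}
\end{prop}

\begin{proof}
We encode a non-commutative polynomial $P$ of depth $m\ge1$ by the commutative polynomials
\[
P(t_0,\dots,t_m\mid\eta_1,\dots,\eta_m):=\sum_{a_0,\dots,a_m\ge0}\langle P,x_0^{a_0}x_{\eta_1}x_0^{a_1}\cdots x_{\eta_m}x_0^{a_m}\rangle\,t_0^{a_0}\cdots t_m^{a_m}.
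\]
Setting $t_0=t_m=0$ extracts the closed words. The operator $[x_0,\cdot\,]$ is multiplication by $t_0-t_m$, so it is injective. If $P$ is a Lie polynomial, then these polynomials are invariant under simultaneous translation of all the $t_j$. Indeed, $\sum_j\partial/\partial t_j$ corresponds to the derivation $x_0\mapsto1$, $x_\eta\mapsto0$, which kills every Lie bracket.

By (g1), neither $\psi$ nor $\chi$ has a component of depth $0$. If $\psi=0$, the component of lowest depth in (g2) shows that $\chi=0$, and all the conditions hold. So assume $\psi\ne0$. Let $f$ be its non-zero component of lowest depth $n\ge1$, and put $r:=n+1$.

\smallskip
\emph{Step 1: consequences of} (g2). For $\bet=(\eta_1,\dots,\eta_r)\in\Gamma_N^r$ put
\[
F(t_0,\dots,t_{r-1}\mid\bet):=f(t_0,\dots,t_{r-1}\mid\eta_1\eta_r^{-1},\dots,\eta_{r-1}\eta_r^{-1}).
\]
For any class $\beta$, the element $\partial_\psi(y_\beta)=\sum_\eta\eta^\beta[\tau_\eta\psi,x_\eta]$ has no component of depth less than $r$. Its component of depth $r$ is encoded by
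\begin{equation}\label{eq:lowest}
\eta_r^\beta\,F(t_0,\dots,t_{r-1}\mid\eta_1,\dots,\eta_r)-\eta_1^\beta\,F(t_1,\dots,t_r\mid\eta_2,\dots,\eta_r,\eta_1).
\end{equation}
By (g2) and the injectivity of $[x_0,\cdot\,]$, the polynomial $\chi$ has no component of depth less than $r$ either. Let $g$ be its component of depth $r$, which may be zero. Then $(t_0-t_r)\,g(t_0,\dots,t_r\mid\bet)$ equals \eqref{eq:lowest} with $\beta=0$. Setting $t_r=t_0$ gives the cyclic symmetry (cf.\ \cite{Goncharov})
\begin{equation}\label{eq:cyclic}
F(t_0,t_1,\dots,t_{r-1}\mid\eta_1,\dots,\eta_r)=F(t_1,\dots,t_{r-1},t_0\mid\eta_2,\dots,\eta_r,\eta_1).
\end{equation}
Substituting this back, we get
\begin{equation}\label{eq:divided}
g(t_0,\dots,t_r\mid\bet)=\frac{F(t_0,t_1,\dots,t_{r-1}\mid\bet)-F(t_r,t_1,\dots,t_{r-1}\mid\bet)}{t_0-t_r}.
\end{equation}

\smallskip
\emph{Step 2:} (b) \emph{implies} (a) \emph{and} (c). Under (b) we have $n=w$. Since $\chi$ has weight $w$ and no component of depth at most $w$, it is zero. Then (g2) gives $\sum_\eta[\tau_\eta\psi,x_\eta]=0$. The term $[\tau_\eta\psi,x_\eta]$ involves only letters $x_\xi$ with $\xi\in\eta\Gamma_D$, so the sum over each coset of $\Gamma_D$ vanishes separately. The function $\eta\mapsto\eta^\alpha$ is constant on these cosets, because $D$ divides $\alpha$. Hence $\partial_\psi(y_\alpha)=0$.

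If $\alpha=0$, then (c) implies (a) by (g2). It remains to deduce (b) from (a).

\smallskip
\emph{Step 3:} (a) \emph{implies} (b) \emph{when $\alpha\ne0$.} Put $d:=\gcd(N,\alpha)$, so that $N/d>1$. Take $\beta=\alpha$ and $t_0=t_r=0$ in \eqref{eq:lowest}. By (a) and \eqref{eq:cyclic},
\[
(\eta_r^\alpha-\eta_1^\alpha)\,F(0,t_1,\dots,t_{r-1}\mid\bet)=0 .
\]
By translation invariance, $F(\,\cdot\mid\bet)=0$ unless $\eta_r^\alpha=\eta_1^\alpha$. By \eqref{eq:cyclic}, it vanishes unless $\eta_1^\alpha=\dots=\eta_r^\alpha$. Let $\Gamma'\subset\Gamma_N$ be the subgroup generated by the $\xi$ such that $x_\xi$ occurs in $f$. Taking $\eta_r=1$, we see that $\Gamma'\subset\Gamma_d$.

Let $p$ be a prime factor of $N/d$. Then $\Gamma'\subset\Gamma_{N/p}$, so $\res_pf=f$. The component of depth $n$ in (g3) gives
\begin{equation}\label{eq:dist}
f-\pow_pf\in K_Nx_1 .
\end{equation}
Every letter $x_\xi\neq x_0$ in $\pow_pf$ has $\xi\in(\Gamma')^p$. Hence $\Gamma'=(\Gamma')^p$, that is, $p$ does not divide the order of $\Gamma'$. This holds for every $p\mid N/d$, and so $\Gamma'\subset\Gamma_D$.

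We claim that $n=w$. This is clear if $w=1$. If $w\ge2$, fix one such $p$; then \eqref{eq:dist} says $f=\pow_pf$. On the words of weight $w$ and depth $n$ in $x_0$ and the $x_\xi$ with $\xi\in\Gamma'$, the map $\pow_p$ is $p^{w-n}$ times a permutation. If this permutation has order $m$, then $f=p^{m(w-n)}f$, and so $n=w$. Therefore $\psi=f$ does not involve $x_0$, and (b) holds.

\smallskip
\emph{Step 4:} (a) \emph{implies} (b) \emph{when $\alpha=0$.} Now $D=N$, and we must show that $n=w$. Consider the closed words of depth $r+1$ in (g2). The left side has none by (a), and $[x_0,\chi]$ has none. So $[g,y_0]$ has none, which means that
\[
g(0,t_1,\dots,t_r\mid\eta_1,\dots,\eta_r)=g(t_1,\dots,t_r,0\mid\eta_2,\dots,\eta_{r+1})
\]
for all $\eta_1,\dots,\eta_{r+1}\in\Gamma_N$. By translation invariance,
\[
g(t_0,t_1,\dots,t_r\mid\eta_1,\dots,\eta_r)=g(t_1,\dots,t_r,t_0\mid\eta_2,\dots,\eta_{r+1}).
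\]
If we apply this $r+1$ times, the variables return to their places and all the $\eta_j$ are replaced by arbitrary ones. Hence $g(t_0,\dots,t_r\mid\bet)$ is independent of $\bet$, and it is invariant under cyclic permutations of $t_0,\dots,t_r$.

Let $c(a_0,\dots,a_r)$ be its coefficient at $t_0^{a_0}\cdots t_r^{a_r}$. By \eqref{eq:divided}, this coefficient depends on $(a_0,a_r)$ only through $a_0+a_r$. By cyclic invariance, it is therefore unchanged when a unit is moved between any two adjacent entries. So $c$ is constant on the tuples with sum $w-r$. In other words, all words of weight $w$ and depth $r$ have the same coefficient in $g$. But $g$ is a Lie polynomial of depth $r\ge2$, hence a sum of commutators, and so its coefficients add up to zero. We conclude that $g=0$.

By \eqref{eq:divided}, $F$ does not depend on its first variable. By \eqref{eq:cyclic}, it does not depend on any variable. Thus $f$ does not involve $x_0$, and $n=w$.
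\end{proof}

To pass from the Lie algebra to functions we use a special case of Newman's correspondence \cite{Newman}. Let $\cO$ be a connected graded commutative Hopf algebra over $K_N$, of finite dimension in each degree. Let $\fu$ be its Lie algebra, the space of functionals in the graded dual which kill $1$ and all products of elements of positive degree. By the Milnor--Moore theorem, the graded dual of $\cO$ is the enveloping algebra $\cU$ of $\fu$. Call a graded subalgebra $B\subset\cO$ \emph{left-stable} if $\Delta(B)\subset\cO\otimes B$.

\begin{lem}\label{lem:hopf}
Let $B$ be left-stable, and let $\fs(B)\subset\fu$ be the space of elements vanishing on $B$. Then $\fs(B)$ is a graded Lie subalgebra, and $B$ is the annihilator of $\cU\fs(B)$. In particular, $B$ is determined by $\fs(B)$.
\end{lem}

\begin{proof}
Let $J\subset\cU$ be the annihilator of $B$. It is a left ideal because $B$ is left-stable, and a coideal because $B$ is a subalgebra. So $\fs:=J\cap\fu$ is a Lie subalgebra, and we have a surjection of connected graded coalgebras
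\[
\cU/\cU\fs\longrightarrow\cU/J .
\]
Let $\mathfrak m$ be a graded complement of $\fs$ in $\fu$. By the Poincar\'e--Birkhoff--Witt theorem, $\cU/\cU\fs$ is isomorphic to the symmetric coalgebra on $\mathfrak m$, so its primitive elements are the images of the elements of $\mathfrak m$. A non-zero element of lowest degree in the kernel of the surjection would be primitive, since the map is injective in lower degrees. This is impossible because $\mathfrak m\cap J=0$. Hence $J=\cU\fs$.
\end{proof}

We apply the lemma to the following graded subalgebras of $\cO(\mathsf G)$:
\begin{itemize}
\item $B_\alpha$, generated by the functions $\langle\kappa_\Phi(y_\alpha),u\rangle$ with $u$ closed;
\item $B^{[D]}$, generated by the coefficients of $\Phi^{[D]}$;
\item $B^\infty$, generated by the coefficients of $\Psi$.
\end{itemize}

\begin{prop}\label{prop:formal}
These subalgebras are left-stable. We have $B_\alpha=B^{[D]}$ for $D=D(N,\alpha)$, and $B_0=B^\infty$.
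\end{prop}

\begin{proof}
For left-stability we must show that the value of each generator at $(\Phi',\Psi')\cdot(\Phi,\Psi)$ is a polynomial, with coefficients depending on $(\Phi',\Psi')$, in the values of the generators at $(\Phi,\Psi)$.

We have $\kappa_{\Phi'\circledast\Phi}(y_\alpha)=\kappa_{\Phi'}(\kappa_\Phi(y_\alpha))$. Since $\kappa_{\Phi'}$ fixes $x_0$, it sends a word beginning or ending with $x_0$ to a series of such words. So the closed coefficients of $\kappa_{\Phi'\circledast\Phi}(y_\alpha)$ involve only the closed coefficients of $\kappa_\Phi(y_\alpha)$. This settles $B_\alpha$. For $B^{[D]}$, equation \eqref{eq:hom} gives
\[
(\Phi'\circledast\Phi)^{[D]}=\Phi'\circledast\Phi^{[D]}\circledast\pr_D(\Phi')^{\circledast-1}.
\]
For $B^\infty$, use \eqref{eq:law}.

An element $(\psi,\chi)\in\fg_w$ vanishes on a subalgebra if and only if it vanishes on its generators. Its values on the three families of generators are
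\[
\langle\partial_\psi(y_\alpha),u\rangle,\qquad\langle\psi-\pr_D\psi,u\rangle,\qquad\langle\chi,u\rangle .
\]
So Proposition \ref{prop:key} says that $\fs(B_\alpha)=\fs(B^{[D]})$ and $\fs(B_0)=\fs(B^\infty)$. Now apply Lemma \ref{lem:hopf}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1) and (2)]
By \eqref{eq:Sseries}, $\mathrm{ev}(B_\alpha)$ is the algebra generated by the CSMZVs. By \eqref{eq:subalg}, this is $\cZ^{\cS(N,\alpha)}$.

The algebras $\mathrm{ev}(B^{[D]})$ and $\mathrm{ev}(B^\infty)$ are generated by the coefficients of the reductions of $\PKZ^{[D]}$ and of $\QKZ$. Both series are group-like, so these algebras are the linear spans of those coefficients. The coefficients of $x_0$ and $x_1$ in $\PKZ^{[D]}$ vanish, so for this series the words of admissible indices suffice. The assertions now follow from Proposition \ref{prop:formal}, on taking the part of degree $w$.
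\end{proof}

\begin{cor}\label{cor:log}
The space $\oZ_w^N$ is spanned by $\cZ_w^{\cS(N,\alpha)}$, the products of elements of lower weight, and the CMZVs with $D$-logarithmic index. If $D\in\{2,3,4\}$ and $q$ is the prime dividing $D$, then
\[
\oZ^N=\cZ^{\cS(N,\alpha)}[\log q].
\]
\end{cor}

\begin{proof}
The first assertion follows from Theorem \ref{thm:main}(1) and \eqref{eq:modprod}.

Let $D\in\{2,3,4\}$, and let $\theta$ be a primitive $D$-th root of unity. By Deligne's theorem \cite{Deligne} (see also \cite{Glanois}), every CMZV of level $D$ and weight $w$ is a rational linear combination of numbers $(\pi i)^s\zeta\binom{1,\dots,1,\theta}{k_1,\dots,k_r}$ with $s+k_1+\dots+k_r=w$. Among those with $s=0$, the only one with a $D$-logarithmic index is $(-\log(1-\theta))^w/w!$. Its class in $\oZ_w^N$ is a rational multiple of $(\log q)^w$. The others lie in $\cZ_w^{\cS(N,\alpha)}$ modulo products. Induction on $w$ gives the second assertion.
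\end{proof}

\section{Refined symmetric multiple zeta values and a proof of Theorem \ref{thm:criterion}}\label{sec:refined}

The following lemma compares the refined values of different classes. It uses a shuffle identity of the type studied in \cite[Section 5]{Tasaka}.

\begin{lem}\label{lem:change}
For all $\alpha,\beta\in\Z/N\Z$ and $w\ge1$ we have $\pi i\,\cZ_{w-1}^{\RS(N,\beta)}\subset\cZ_w^{\RS(N,\alpha)}$.
\end{lem}

\begin{proof}
Let $u$ be a closed word of weight $w$, and let $\theta\in\Gamma_N$. The series $L_\eta$ is group-like, and $\langle L_\eta,x_\theta\rangle$ is $-2\pi i$ for $\eta=\theta$ and $0$ otherwise. Hence
\[
\sum_{\eta\in\Gamma_N}\eta^\alpha\langle L_\eta,u\shuffle x_\theta\rangle=-2\pi i\,\theta^\alpha\langle L_\theta,u\rangle .
\]
All the words in $u\shuffle x_\theta$ are closed and have weight $w+1$. By \eqref{eq:RSseries}, the left side lies in $\pi i\,\cZ_w^{\RS(N,\alpha)}$. Thus $\langle L_\theta,u\rangle\in\cZ_w^{\RS(N,\alpha)}$ for every $\theta$. Multiply by $\theta^\beta$, sum over $\theta$, and apply \eqref{eq:RSseries} for the class $\beta$.
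\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
We have $\cZ_0^{\RS(N,1)}=K_N=\tZ_0^N$. Suppose that $\cZ_{w-1}^{\RS(N,1)}=\tZ_{w-1}^N$. Lemma \ref{lem:change} with $\beta=1$ gives $\pi i\,\tZ_{w-1}^N\subset\cZ_w^{\RS(N,\alpha)}$ for every $\alpha$. By the last assertion of Lemma \ref{lem:series}, $\cZ_w^{\RS(N,\alpha)}$ is then the preimage of $\cZ_w^{\cS(N,\alpha)}$. For $\alpha=1$ we have $D=1$, so Theorem \ref{thm:main}(1) gives $\cZ_w^{\RS(N,1)}=\tZ_w^N$. This completes the induction on $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Since $\zeta^{[1]}=\zeta$, condition (1) implies (2) by Theorem \ref{thm:main}(1). Conditions (2) and (4) are equivalent by Theorem \ref{thm:main}(3), and (2) implies (3).

Suppose that $D>1$, and let $q$ be a prime factor of $D$. We show that (3) fails. The number $\log q=\sum_{\xi^q=1,\,\xi\neq1}\log(1-\xi)$ lies in $\tZ_1^N$. The CSMZV of the index $\binom11$ is zero, and for $\xi\ne1$ we have
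\[
\zeta^{\shuffle}_{\cS(N,\alpha)}\binom{\xi}{1}\equiv-(1-\xi^\alpha)\log|1-\xi|\pmod{\pi i\,K_N}.
\]
If (3) held, $\log q$ would be a $K_N$-linear combination of $\pi i$ and the numbers $\log|1-\xi|$ with $\xi^\alpha\neq1$. By Baker's theorem \cite[Theorem 2.1]{Baker}, logarithms of algebraic numbers which are linearly independent over $\Q$ remain so over the field of algebraic numbers. So there would be such a combination with rational coefficients. Taking real parts and exponentiating, we would get
\[
q^m=\prod_{\xi^\alpha\ne1}\big((1-\xi)(1-\xi^{-1})\big)^{m_\xi}
\]
with integers $m\ge1$ and $m_\xi$. The full power of $q$ in $N$ divides $\alpha$, so no $\xi$ in this product has $q$-power order. Therefore every factor is a unit at the primes above $q$, which is a contradiction.
\end{proof}

\begin{rmk}
Let $\tZ^N:=\sum_w\tZ^N_w\subset\mathbb C$. For $D=1$, summing over the weights shows that the CSMZVs span $\tZ^N/\pi i\,\tZ^N$, which is the form of \cite[Theorem 1.2]{Anzawa}. For $D>1$ we do not disprove this ungraded statement. A disproof would in particular show that $(\pi i)^{-1}\notin\tZ^N$, which we cannot prove.
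\end{rmk}

\section{Motivic cyclotomic symmetric multiple zeta values}\label{sec:motivic}

In this section we measure the failure of spanning in the motivic setting. Let $\cA^N=\bigoplus_w\cA_w^N$ be the $K_N$-algebra generated by the motivic CMZVs modulo the motivic $2\pi i$. We use the following standard facts from \cite[Sections 5 and 6]{DG}.

The algebra $\cA^N$ is the coordinate ring of the image $\mathsf U$ of the unipotent motivic Galois group acting on the fundamental groupoid of $\mathbb G_m\setminus\Gamma_N$. The action on the canonical de Rham paths from $0$ to $1$ and from $0$ to $\infty$ gives a pair $(\Phi,\Psi)$ satisfying (G1), and the coefficients of $\Phi$ are the motivic CMZVs. The action preserves the local monodromy at $\infty$, which is (G2). It is compatible with the inclusion and the $p$-th power map to $\mathbb G_m\setminus\Gamma_{N/p}$, which is (G3). So $\mathsf U$ is a graded closed subgroup of $\mathsf G$; let $\fu$ be its Lie algebra. Finally, $\cA_1^N$ embeds in $K_N^\times\otimes_\Z K_N$, the motivic $\log(1-\xi)$ being sent to $(1-\xi)\otimes1$.

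Let $\cS_\alpha=\bigoplus_w\cS_{\alpha,w}\subset\cA^N$ be the subalgebra generated by the motivic CSMZVs of class $\alpha$, that is, the image of $B_\alpha$. Put
\[
\fu^{[D]}:=\{(\psi,\chi)\in\fu\mid\pr_D\psi=\psi\}.
\]

\begin{thm}\label{thm:motivic}
Let $D=D(N,\alpha)$.
\begin{enumerate}
\item $\cS_\alpha$ is the ring of functions on $\mathsf U$ invariant under right translation by the subgroup with Lie algebra $\fu^{[D]}$, and
\[
\sum_{w\ge0}\dim\cS_{\alpha,w}\,t^w=\prod_{w\ge1}(1-t^w)^{\dim\fu^{[D]}_w}\cdot\sum_{w\ge0}\dim\cA^N_w\,t^w .
\]
\item If a prime $q$ divides $D$, then $(\log q)^w\notin\cS_\alpha$ for every $w\ge1$. Moreover, $\cS_\alpha\subset\cS_\beta$ if and only if $D(N,\beta)$ divides $D(N,\alpha)$.
\item Let $N\ge3$ be a power of $2$ or of $3$, and put $m:=\varphi(N)/2$. For $w\ge2$ we have
\[
\dim\cS_{0,w}=m(m+1)^{w-2},\qquad\text{whereas}\qquad\dim\cA^N_w=m(m+1)^{w-1}.
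\]
\end{enumerate}
\end{thm}

\begin{proof}
(1) The algebra $\cS_\alpha$ is left-stable, and $\fs(\cS_\alpha)=\fu^{[D]}$ by Proposition \ref{prop:key}. By Lemma \ref{lem:hopf}, it is the annihilator of $\cU\fu^{[D]}$, which is the stated ring of invariants. The formula for the dimensions follows from the Poincar\'e--Birkhoff--Witt theorem.

(2) Let $q$ be a prime factor of $N$, and let $v$ be the valuation of $K_N$ at a prime above $q$. It is a functional on $\cA_1^N$, hence an element $s_q\in\fu_1$. The first component of $s_q$ is $-\sum_{\xi\ne1}v(1-\xi)x_\xi$, which involves exactly the letters $x_\xi$ with $\xi\neq1$ of $q$-power order. Since $D$ is prime to $N/D$, we have $s_q\in\fu^{[D]}$ if and only if $q\mid D$. In that case $s_q^w$ annihilates $\cS_\alpha$, but its value on $(\log q)^w$ is $w!\,v(q)^w\ne0$.

By (1), $\cS_\alpha\subset\cS_\beta$ if and only if $\fu^{[D(N,\beta)]}\subset\fu^{[D(N,\alpha)]}$. This inclusion clearly holds if $D(N,\beta)$ divides $D(N,\alpha)$, and the elements $s_q$ give the converse.

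(3) We use Hirose's results \cite[Theorems 6, 10 and 11]{Hirose2}, which extend those of Deligne \cite{Deligne} for $N=3,4,8$. They give that $\fu$ is free on $m$ generators in each weight $w\ge1$, and that the $d$-th step of the coradical filtration of $\cA^N$ is spanned by the motivic CMZVs of depth at most $d$. In particular, the series $\sum_w\dim\cA_w^N\,t^w$ is $(1-t)/(1-(m+1)t)$.

An element of $\fu_w$ lies in $\fu^{[N]}$ if and only if it kills all values of depth at most $w-1$. By the statement on the coradical filtration, this means that it lies in the $w$-th power of the augmentation ideal of $\cU$. The weight $w$ part of that power is $\fu_1^{\otimes w}$. So $\fu^{[N]}$ is the free Lie algebra on $\fu_1$, and the product in (1) equals $1-mt$. Therefore
\[
\sum_{w\ge0}\dim\cS_{0,w}\,t^w=\frac{(1-mt)(1-t)}{1-(m+1)t}=1+\frac{mt^2}{1-(m+1)t}.\qedhere
\]
\end{proof}

\begin{rmk}
By (2), the motivic CSMZVs of level $N$ generate exactly $2^{\nu}$ different algebras as $\alpha$ varies, where $\nu$ is the number of prime factors of $N$. The proof of (3) shows that for $N=8$ or $9$ and $\alpha=0$ the Lie algebra $\fu^{[N]}$ is non-zero in every weight. So, in contrast to Corollary \ref{cor:log}, finitely many further motivic values do not suffice to generate $\cA^N$ there. We do not compute $\dim\fu^{[D]}_w$ in general. For $\alpha=0$ this is the diagonal (weight equal to depth) part of the cyclotomic Lie algebra studied by Goncharov \cite{Goncharov}.
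\end{rmk}

\end{document}
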